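\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[numbers]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RD}{\mathrm{RD}}

\title{The Price of Buyer Uncertainty:\\ Optimal Regret for Any Population That Learns from Reviews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who is unsure what a product is worth may decline a price that she would have accepted if informed, and a buyer who declines writes no review. Guo, Haghtalab, Kandasamy and Vitercik found the optimal regret for a seller in this situation when buyers have finitely many i.i.d.\ types, rely on Hoeffding bounds, and have values that the seller knows. We determine the optimal regret without these assumptions. Arrivals may be adversarial, buyers may learn in any way, and the seller need only see whether each sale took place.

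We describe a population by bounds $m_j$ on the expected number of \emph{purchases} in which the buyer underestimates her value by about $2^{-j}$. For every benchmark class of pricing policies that contains the top price, the minimax regret over $T$ rounds is within a universal constant factor of the minimax regret against informed buyers plus
\[
\Gamma_T(m)=\sum_{j\ge 0}\min\Big\{2^{-j}T,\ \sqrt{2^{-j}m_jT}\Big\}.
\]
The upper bound is a black-box reduction. It takes any pricing algorithm for informed buyers and subtracts a random discount that is largest when the algorithm's price is lowest. We also show that every seller is matched by a discount rule of this kind, up to constants and for all $m$ at once. The consequences include a tight $\Theta(T^{2/3}H^{1/3})$ rate for Bayesian buyers whose prior has entropy $H$, a tight rate for the original model with unknown values and randomly left reviews, and bounds for buyers who learn over general function classes.
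\end{abstract}

\section{Introduction}

Shoppers who have not tried a product judge it by the reports of those who have. A price therefore does two jobs. It collects revenue, and it selects the customers whose reviews will inform everyone after them. A group that undervalues the product does not buy at the usual price, so it writes no reviews and goes on undervaluing it. In the sales record, this group looks exactly like one that does not want the product.

\citet{GHKV} turned this difficulty into an online learning problem. Their buyers belong to $d$ types, arrive i.i.d., and purchase whenever the price is below a lower confidence bound computed from reviews of their own type. The seller knows the value of every type and reads every review. Against the best fixed price for informed buyers, they prove that the optimal regret is $\tilde\Theta(T^{2/3}d^{1/3})$. They ask what happens when the seller does not know the values, when reviews are left only some of the time, when buyers are Bayesian, and when buyers time their purchases strategically.

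Behind the first three questions is a broader one. Buyers may compare themselves to reviewers along many features, follow a platform's predicted ratings, or correct for the selection of reviewers, and the mix of buyers may change over time. \emph{For a general population, how much revenue is lost because buyers have to learn, and how should the seller respond?} We answer both parts up to universal constants.

\subsection{Our contributions}

We let each buyer have a true value and a possibly different purchase threshold. Both may be chosen adversarially. The only restriction is that underestimates do not keep occurring \emph{among buyers who purchase}: in expectation, at most $m_j$ purchasers underestimate their value by about $2^{-j}$. We call $m=(m_j)_{j\ge0}$ the \emph{profile} of the market. Buyers who do not purchase may be wrong forever.

Let $R_T^*(m)$ be the minimax regret over markets with profile $m$, and let $R_T^*(0)$ be the minimax regret when buyers know their values. Our main result (Corollary~\ref{cor:profile} and Theorem~\ref{thm:lower}) is
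\begin{equation}\label{eq:main}
\max\Big\{R_T^*(0),\ \tfrac16\Gamma_T(m)\Big\}\ \le\ R_T^*(m)\ \le\ R_T^*(0)+2\Gamma_T(m)+1 .
\end{equation}
It holds for fixed prices and for every class of contextual pricing policies that contains the constant price $1$. Thus the cost of the seller's learning and the cost of the buyers' learning simply add. The second cost is unavoidable for a seller who knows everything about an i.i.d.\ market, and it is attained by a seller who knows only $m$ and never reads a review.

Table~\ref{tab:rates} lists consequences for specific populations. They settle the worst-case regret for the first three questions above. We do not treat strategic timing.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
How buyers learn & Regret against the best fixed price\\
\midrule
Hoeffding bounds within each of $d\ge2$ types & $\Theta\big(T^{2/3}(d\ln(T/\eta)/\rho)^{1/3}\big)$\\
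Bayesian updating from a prior of entropy $H$ & $\Theta\big(T^{2/3}(H/\rho)^{1/3}\big)$\\
Any rating predictor with square-loss regret $\Lambda$ & $O\big(T^{2/3}(\Lambda/\rho)^{1/3}\big)$\\
Confidence sets of squared radius $\beta$, eluder dimension $d_E$ & $O\big(T^{2/3}(\beta d_E/\rho)^{1/3}\big)$\\
\bottomrule
\end{tabular}
\caption{Regret of a seller who sees only sales, when purchasers leave reviews with probability at least $\rho$. Here $\eta$ is the buyers' confidence parameter, $H,\Lambda,\beta,d_E\ge1$, and all rates are capped at $T$.}
\label{tab:rates}
\end{table}

\paragraph{Key technical challenges.}
The algorithm of \citet{GHKV} keeps its price below the confidence bound of every type that still matters, and discards the other types for good. This relies on stationary arrivals and on seeing who bought. Our seller has neither.

The natural substitute is random discounting. Suppose that at most $D/w^2$ purchasers underestimate by more than $w$, as in all of the examples above. Giving the item away on an $\varepsilon$ fraction of rounds, and marking down all other prices by $\varepsilon$, leads to a bound of order $\varepsilon T+D/\varepsilon^3$. This is only $T^{3/4}$. Discounts of many sizes are better, but they interact badly with the seller's own learning. To reach a buyer whose threshold is $w$ below some price $y$, the seller wants a list price of at most $y$ together with a discount of at least $w$. If the two are independent, the probability is a product of two small numbers, and a learning algorithm makes the first one tiny whenever $y$ looks bad.

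\paragraph{Algorithm overview.}
We run any algorithm designed for informed buyers and treat its output as a list price. The discount is determined by the \emph{rank} of that price within the algorithm's own current distribution, with lower ranks receiving larger discounts. The algorithm is told that its list price was accepted whenever the discounted price was. This coupling leaves the expected discount unchanged, and it replaces the product of the two probabilities by their minimum.

\paragraph{Regret upper bound and proof overview.}
Discounting by rank preserves the order of prices. Each buyer therefore looks to the algorithm like an informed buyer with some virtual value, and the algorithm's guarantee applies. It remains to count buyers whose virtual value is below the benchmark price although their true value is not. We show that such a buyer, if she underestimates by $g$, purchases with probability at least that of a discount of size $g$. So every loss can be charged to a purchase, and the profile bounds the purchases.

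\paragraph{Regret lower bound and proof overview.}
For the lower bound in \eqref{eq:main} we place one hesitant type at each scale. The seller must either pay for discounts until that type is convinced or do without it, and we show that these costs add across scales. A second construction shows that nothing does better than random discounts even when the profile is unknown. From any seller we extract one discount distribution with which our algorithm matches that seller, up to constants, on all profiles simultaneously (Theorem~\ref{thm:complete}). For example, not knowing $D$ raises the dependence on it from $D^{1/3}$ to $D^{1/2}$, up to a logarithmic term.

\subsection{Related work}

\paragraph{Learning to price when buyers do not know their values.}
The closest work is \citet{GHKV}, from which we take the problem and the benchmark. The rare-type instance in their lower bound is the starting point for Theorems~\ref{thm:lower} and~\ref{thm:concrete}. They also prove a faster rate when every type is frequent, which our worst-case bounds do not recover. \citet{KGJS} learn VCG mechanisms for agents who discover their values through use. \citet{BPS26} obtain $\tilde O(T^{3/4})$ regret for menus and signaling schemes when the buyers' beliefs also evolve. To our knowledge, no earlier regret bound for pricing with reviews covers adversarial arrivals or a general learning rule.

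\paragraph{Learning to price when buyers know their values.}
\citet{KL} show that the regret with informed buyers is of order $T^{2/3}$, up to logarithmic factors. Contexts and one-sided feedback are studied in \citep{CGGG}. Corruption-robust pricing \citep{KLPS,KSCM,CS} bounds the total number of rounds with misleading responses. A profile gives no such bound, because errors that prevent a sale cost the adversary nothing.

\paragraph{Buyers' social learning from reviews.}
A large literature studies whether and how fast beliefs converge, and how a seller who knows the demand model should price \citep{CIMS,BS,IMSZ,AMMO,SVZ,BDL}. Our reduction converts a bound on the purchasers' errors in such a model into a revenue guarantee for a seller who does not know demand.

\paragraph{Related techniques.}
Each square root in $\Gamma_T$ reflects the trade-off in apple tasting \citep{HLL}, where forced trials convert a mistake bound $M$ into a loss of order $\sqrt{MT}$. Random markdowns at geometric scales are used to hedge against inaccurate value predictions in \citep{BPS23}. Summarizing a learner by its online regression error follows \citet{FR}. To compute profiles we use the eluder bound and the information-theoretic argument of Russo and Van Roy \citep{RVR13,RVR16}. The new ingredients are the coupling of the discount to the rank and the two multi-scale lower bounds.

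\section{Notation and online learning setup}

An item is sold over $T\ge4$ rounds. On round $t$:
\begin{enumerate}
\item The \emph{market} chooses a public context $c_t$, a value $v_t\in[0,1]$ and a threshold $\tau_t\in[0,1]$. The choice may be random and may depend on earlier rounds in any way.
\item The seller sees $c_t$ and posts a price $p_t\in[0,1]$, possibly at random.
\item The buyer purchases if $p_t\le\tau_t$. We write $b_t=\Ind(p_t\le\tau_t)$, and the seller earns $p_tb_t$.
\end{enumerate}
With \emph{sale feedback} the seller observes only $b_t$. With \emph{censored feedback} he also observes $\tau_t$ when $b_t=1$, as he would if he knew each purchaser's type and rule. Our general results hold for either kind. As in \citep{GHKV}, a free item is always accepted. We write $x_+=\max\{x,0\}$.

\subsection{Buyers' purchasing model}\label{sec:buyers}

The \emph{underestimate} on round $t$ is $g_t=(v_t-\tau_t)_+$. For $j\ge0$, let $w_j=2^{-j}$ and
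\[
N_j=\#\{t:\ b_t=1\text{ and } w_j/2<g_t\le w_j\}.
\]

\begin{definition}
A \emph{profile} is a sequence $m=(m_j)_{j\ge0}$ of positive integers. A market \emph{has profile $m$} if $\E[N_j]\le m_j$ for all $j$, against every seller. It is \emph{$D$-learning}, for $D\ge1$, if $\E[\#\{t:b_t=1,\ g_t>w\}]\le D/w^2$ for all $w\in(0,1]$, against every seller. It is \emph{informed} if $\tau_t=v_t$ on every round.
\end{definition}

A $D$-learning market has profile $m_j=\lceil4D/w_j^2\rceil$. By Markov's inequality, a market is $D$-learning if $\E[\sum_tb_tg_t^2]\le D$ against every seller.

The general results use nothing else about the buyers. We will apply them to four populations, with sale feedback. In each, buyer $t$ has a private type $x_t$. If she purchases, she leaves a review $(x_t,y_t)$ with probability at least $\rho$. This probability may depend on $t$ and $x_t$, but not on the rating $y_t$. The rating lies in $[0,1]$ and has conditional mean $v_t$. In the first three populations the types are adversarial, and $v_t=f(x_t)$ for a function $f$ that the seller does not know.

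\begin{description}
\item[(P) Pessimistic buyers \citep{GHKV}.] There are $d$ types, each with i.i.d.\ ratings, and a parameter $\eta\in(0,1]$. If the buyer's type has $n\ge1$ reviews with average $\bar y$, then $\tau_t\ge\bar y-\sqrt{\ln(t/\eta)/(2n)}$.

\item[(R) Buyers who follow a predictor.] An online algorithm predicts a rating $\hat y_t\in[0,1]$ from $x_t$ and the past reviews, and $\tau_t\ge\hat y_t$. On every sequence of at most $T$ reviews, its total square loss exceeds that of $f$ by at most $\Lambda$. One can take $\Lambda=O(\ln|\cF|)$ if $f$ lies in a finite class $\cF$, and $\Lambda=O(d\ln T)$ for bounded linear functions on $\mathbb R^d$ \citep[Chapters 3 and 11]{CL}.

\item[(C) Buyers with confidence sets.] Here $f$ lies in a class $\cF$ with eluder dimension $d_E$ at scale $1/T$ \citep{RVR13}. Let $\cF_t$ consist of the functions in $\cF$ whose squared distance from the least-squares fit, summed over the past reviews, is at most $\beta$. Then $\tau_t\ge\inf_{f'\in\cF_t}f'(x_t)$. We assume $\beta$ is large enough that, with probability at least $1-1/T$, $f\in\cF_t$ for all $t$. For a finite class, $\beta=O(\ln(|\cF|T))$ suffices \citep[Proposition 2]{RVR13}.

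\item[(B) Bayesian buyers.] A state $\theta$, unknown to everyone, is drawn from a prior with entropy at most $H$. Buyer $t$ has value $v_t=f_\theta(x_t)+\xi_t$, where $\xi_t$ is a taste that only she observes. The pairs $(x_t,\xi_t)$ are independent of each other and of $\theta$, with arbitrary laws that are known to the buyers and may vary with $t$. Any context is a function of $x_t$, and the law of the rating depends on $(\theta,x_t,\xi_t)$. The buyer sees the history $\cH_t$ of past contexts, prices, sales and reviews. Given $\cH_t$, let $f_\theta(x_t)$ have posterior mean $\hat f_t$ and standard deviation $\sigma_t$. Then $\tau_t=(\hat f_t+\xi_t-\kappa\sigma_t)_+$, where $\kappa\ge0$ measures caution.
\end{description}
Population (B) has a selection effect, because reviewers tend to have high tastes and their reviews do not show this.

\subsection{Regret}

Let $\Pi$ be a class of policies that map contexts to prices in $[0,1]$. The regret of a seller $\cB$ in a market $\cM$ is
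\[
R_T(\cB,\cM)=\sup_{\pi\in\Pi}\E\Big[\sum_{t=1}^T\pi(c_t)\,\Ind\big(\pi(c_t)\le v_t\big)\Big]-\E\Big[\sum_{t=1}^Tp_tb_t\Big].
\]
The benchmark sells to buyers who know their values. When $\Pi$ consists of the fixed prices and arrivals are i.i.d., this is the regret of \citep{GHKV}.

We write $R_T(\cB,m)$ for the supremum over markets with profile $m$, and $R_T(\cB,0)$ for the supremum over informed markets. Their infima over sellers are $R_T^*(m)$ and $R_T^*(0)$. Informed markets have every profile, so $R_T(\cB,m)\ge R_T(\cB,0)$. The following rates for informed markets are standard (see Appendix~\ref{app:informed}).

\begin{lemma}\label{lem:informed}
For fixed prices, $R_T^*(0)$ is $\Theta(T^{2/3})$ with sale feedback and $O(\sqrt T\ln T)$ with censored feedback. For a class of $N\ge2$ policies, it is $O(T^{2/3}(\ln N)^{1/3})$ with sale feedback and $O(\sqrt{T\ln N\ln T})$ with censored feedback.
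\end{lemma}

\section{Online pricing algorithm}

Our algorithm has two inputs. The first is a \emph{base seller} $\cA$, intended for informed markets. Without loss of generality, $\cA$ draws each price afresh from a distribution determined by its earlier prices and its observations. The second is a \emph{discount law}, given by a random variable $Z\in[0,1]$. Define
\[
G(w)=\Pr[Z\ge w],\qquad s(u)=\max\{w\in[0,1]:G(w)\ge u\}\quad\text{for }u\in[0,1].
\]
The maximum exists because $G$ is nonincreasing and left-continuous with $G(0)=1$. The function $s$ is nonincreasing, and for $u,w\in[0,1]$,
\begin{equation}\label{eq:inverse}
s(u)\ge w\iff u\le G(w).
\end{equation}
In particular, $s(U)$ has the law of $Z$ when $U$ is uniform on $[0,1]$.

We split the prices into cells $I_1=[0,1/T]$ and $I_k=((k-1)/T,\,k/T]$ for $2\le k\le T$. Let $a_k=(k-1)/T$ be the left endpoint of $I_k$.

\begin{algorithm}[h]
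\DontPrintSemicolon
\KwIn{base seller $\cA$, discount law $Z$}
\For{$t=1,\dots,T$}{
Pass $c_t$ to $\cA$. Let $Q_t(k)$ be the probability that its next price lies in $I_k$, and let $F_t(k)=\sum_{i\le k}Q_t(i)$.\;
Draw $V_t$ uniformly from $[0,1]$. Give each cell $k$ the rank and offer
\[
u_t(k)=F_t(k-1)+V_tQ_t(k),\qquad o_t(k)=\big(a_k-s(u_t(k))\big)_+ .
\]
Draw the price $P_t$ of $\cA$, let $k_t$ be its cell, and post $p_t=o_t(k_t)$.\;
Report to $\cA$ that $P_t$ was accepted if $b_t=1$, and rejected otherwise.\;
With censored feedback and $b_t=1$, also report $\tilde v_t$ from \eqref{eq:virtual} as the threshold.\;
}
\caption{Rank discounting, $\RD(\cA,Z)$}
\end{algorithm}

The \emph{virtual value} on round $t$ is
\begin{equation}\label{eq:virtual}
\tilde v_t=\tfrac1T\max\{k:\ o_t(k)\le\tau_t\}.
\end{equation}
It is well defined because $o_t(1)=0$. The variable $V_t$ serves only to break ties, so that the rank $U_t=u_t(k_t)$ of the chosen price is exactly uniform. A low price that $\cA$ has nearly abandoned has a small rank, so it carries a deep discount. The discount is cheap because that price is rarely drawn.

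\section{Regret upper bounds}

Our main upper bound makes no assumption on the market.

\begin{theorem}\label{thm:upper}
Let $G(1)>0$. Let $\delta\in[0,1]$ be such that $(\pi-\delta)_+\in\Pi$ for every $\pi\in\Pi$; the choice $\delta=0$ is always allowed. For every base seller $\cA$ and every market $\cM$,
\[
R_T(\RD(\cA,Z),\cM)\le R_T(\cA,0)+1+T\big(\delta+\E[Z]\big)+\E\Big[\sum_{t=1}^T\frac{b_t\,\Ind(g_t>\delta,\ G(g_t)<1)}{G(g_t)}\Big].
\]
\end{theorem}

To apply the theorem to a profile, define
\[
\gamma_j=\min\Big\{1,\sqrt{\frac{m_j}{Tw_j}}\Big\},\qquad
\Gamma_T(m)=T\sum_{j\ge0}w_j\gamma_j,\qquad
\Psi_T(Z,m)=T\,\E[Z]+\sum_{j\ge0}\min\Big\{Tw_j,\frac{m_j}{G(w_j)}\Big\},
\]
where $m_j/0=\infty$. This $\Gamma_T$ is the sum in the abstract. We say that $\Pi$ is \emph{closed under markdowns} if every $\delta\in[0,1]$ is allowed in Theorem~\ref{thm:upper}. The fixed prices have this property.

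\begin{corollary}\label{cor:profile}
\emph{(a)} For every profile $m$, there is a discount law $Z$, depending only on $m$ and $T$, such that for every $\Pi$ and $\cA$,
\[
R_T(\RD(\cA,Z),m)\le R_T(\cA,0)+2\Gamma_T(m)+1.
\]
\emph{(b)} If $\Pi$ is closed under markdowns, then for every $\cA$, $Z$ and $m$,
\[
R_T(\RD(\cA,Z),m)\le R_T(\cA,0)+\Psi_T(Z,m)+1.
\]
\end{corollary}

For polynomial profiles $m_j=\lceil Dw_j^{-\alpha}\rceil$ with $1\le D\le T$ and fixed $\alpha\ge0$, split the sum at $w_j=(D/T)^{1/(\alpha+1)}$. Both parts are geometric series, and we obtain
\begin{equation}\label{eq:poly}
\Gamma_T(m)=\begin{cases}
\Theta\big(T^{\alpha/(\alpha+1)}D^{1/(\alpha+1)}\big)&\text{if }\alpha>1,\\
\Theta\big(\sqrt{DT}\,\ln(eT/D)\big)&\text{if }\alpha=1,\\
\Theta\big(\sqrt{DT}\big)&\text{if }\alpha<1.
\end{cases}
\end{equation}
The case $\alpha=2$, together with Lemma~\ref{lem:informed} and the trivial bound $T$, gives the following.

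\begin{corollary}\label{cor:D}
In $D$-learning markets with sale feedback, rank discounting has regret $O(T^{2/3}D^{1/3})$ against fixed prices, and $O(T^{2/3}(D+\ln N)^{1/3})$ against any class of $N$ policies.
\end{corollary}

The next proposition, proved in Appendix~\ref{app:profiles}, now gives the upper bounds in Table~\ref{tab:rates}.

\begin{proposition}\label{prop:models}
Populations \emph{(P)}, \emph{(R)}, \emph{(C)} and \emph{(B)} are $D$-learning for every $D\ge1$ that is at least, respectively,
\[
\frac{d\,(2\ln(T/\eta)+3)}{\rho},\qquad\frac{\Lambda}{\rho},\qquad\frac{(4\beta+1)d_E+1}{\rho},\qquad\frac{(1+\kappa)^2H}{2\rho}.
\]
\end{proposition}

These guarantees also hold against a better-informed benchmark. Conditioning a market on something drawn before round $1$ gives another market. Theorem~\ref{thm:upper} applies to it, and the bound is linear in the expected purchase counts, so we may average afterwards. Hence the benchmark policy may be chosen with knowledge of $\theta$ in (B). If the values and contexts do not react to prices, it may be chosen in hindsight.

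\subsection{Proof of the regret upper bound (Theorem~\ref{thm:upper})}

We compare the benchmark with our revenue in three steps: true values against virtual values, the benchmark against $\cA$, and list prices against posted prices. The first claim handles the middle step.

\begin{claim}\label{claim:virtual}
For every $\pi\in\Pi$,
\[
\E\Big[\sum_t\pi(c_t)\Ind(\pi(c_t)\le\tilde v_t)\Big]-\E\Big[\sum_tP_tb_t\Big]\le R_T(\cA,0).
\]
\end{claim}

\begin{proof}
We have $u_t(k)\le F_t(k)\le u_t(k+1)$, and $s$ is nonincreasing. So $o_t(k)$ is nondecreasing in $k$, and
\[
b_t=\Ind(o_t(k_t)\le\tau_t)=\Ind(k_t\le T\tilde v_t)=\Ind(P_t\le\tilde v_t).
\]
Consider the informed market that simulates $\cM$, draws the variables $V_t$ itself, and gives buyer $t$ the value $\tilde v_t$. It can compute $Q_t$ and all earlier posted prices from the earlier prices of $\cA$. It can therefore compute $\tilde v_t$ before $P_t$ is drawn, so it is a valid market. By the display, $\cA$ receives exactly the feedback that this market would give it, and $P_tb_t$ is its revenue there.
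\end{proof}

Let $\Pr_t$ denote probability conditioned on the earlier rounds and on $(c_t,v_t,\tau_t)$. Under $\Pr_t$, the rank $U_t$ is uniform on $[0,1]$. Indeed, cell $k$ is chosen with probability $Q_t(k)$, and $U_t$ is then uniform on $[F_t(k-1),F_t(k)]$.

The second claim is where the coupling is used. It says that the virtual value can fall short only for a buyer who has a good chance of purchasing.

\begin{claim}\label{claim:miss}
Suppose that $\tilde v_t<y\le v_t-\delta$ for some price $y$ and some outcome of $V_t$. Then $g_t>\delta$, $G(g_t)<1$, and $\Pr_t[b_t=1]\ge G(g_t)$.
\end{claim}

\begin{proof}
Let $I_k$ contain $y$. Since $k/T\ge y>\tilde v_t$, we have $o_t(k)>\tau_t\ge0$ for this outcome of $V_t$. Therefore
\[
0\le s(u_t(k))<a_k-\tau_t\le v_t-\delta-\tau_t .
\]
This shows that $g_t=v_t-\tau_t>\delta$ and that $s(u_t(k))<g_t$. By \eqref{eq:inverse},
\[
G(g_t)<u_t(k)\le F_t(k)\le1.
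\]
Neither $G(g_t)<F_t(k)$ nor $a_k\le v_t$ involves $V_t$. Now take any outcome of $(V_t,P_t)$ for which $U_t\le G(g_t)$. Then $k_t\le k$, because $k_t>k$ would give $U_t\ge F_t(k)$. Also $s(U_t)\ge g_t$ by \eqref{eq:inverse}. Hence
\[
p_t\le(a_k-g_t)_+\le(v_t-g_t)_+=\tau_t,
\]
and the buyer purchases. These outcomes have probability $G(g_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\pi\in\Pi$. Let $\pi'=(\pi-\delta)_+\in\Pi$ and $h(g)=\Ind(g>\delta,\ G(g)<1)/G(g)$. On every round,
\[
\pi(c_t)\Ind(\pi(c_t)\le v_t)\le\delta+\pi'(c_t)\Ind(\pi'(c_t)\le\tilde v_t)+\Ind\big(\tilde v_t<\pi'(c_t)\le v_t-\delta\big).
\]
To see this, suppose $\pi(c_t)\le v_t$. If $\pi'(c_t)\le\tilde v_t$, the first two terms suffice. Otherwise $\pi'(c_t)>0$, so $\pi'(c_t)=\pi(c_t)-\delta\le v_t-\delta$ and the last term is $1$.

By Claim~\ref{claim:miss}, the last term is at most $h(g_t)\Pr_t[b_t=1]$, whose expectation is $\E[b_th(g_t)]$. Summing over rounds and applying Claim~\ref{claim:virtual} to $\pi'$ gives
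\[
\E\Big[\sum_t\pi(c_t)\Ind(\pi(c_t)\le v_t)\Big]\le\delta T+R_T(\cA,0)+\E\Big[\sum_tP_tb_t\Big]+\E\Big[\sum_tb_th(g_t)\Big].
\]
Finally, $p_t\ge P_t-1/T-s(U_t)$, and $s(U_t)$ has the law of $Z$. So $\E[\sum_tP_tb_t]\le\E[\sum_tp_tb_t]+1+T\,\E[Z]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
(a) Let $U$ be uniform on $[0,1]$, and let $Z$ be the largest $w_j$ with $U\le\gamma_j$. Such a $j$ exists, since $\gamma_j=1$ once $w_j\le1/T$. Then $G(w_j)\ge\gamma_j>0$ and $T\,\E[Z]\le T\sum_jw_j\gamma_j=\Gamma_T(m)$.

Apply Theorem~\ref{thm:upper} with $\delta=0$. A purchase counted by $N_j$ has $G(g_t)\ge G(w_j)\ge\gamma_j$. If $\gamma_j=1$, it contributes nothing to the last term. If $\gamma_j<1$, these purchases contribute at most $m_j/\gamma_j=Tw_j\gamma_j$ in expectation. So the last term is at most $\Gamma_T(m)$.

(b) If $G(1)=0$, then $\Psi_T(Z,m)\ge T$ and there is nothing to prove. Otherwise let $J$ be the least index with $m_J/G(w_J)>Tw_J$, which exists because $m_j\ge1$. Apply Theorem~\ref{thm:upper} with $\delta=w_J$. A purchase with $g_t>\delta$ is counted by $N_j$ for some $j<J$. So $T\delta$ and the last term together are at most $Tw_J+\sum_{j<J}m_j/G(w_j)$. By the choice of $J$, these are the first $J+1$ terms of the sum in $\Psi_T(Z,m)$.
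\end{proof}

\section{Regret lower bounds}

Throughout this section, $\Pi$ contains the constant price $1$ and the markets use a single context. We first complete the proof of \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
For every profile $m$, there is a market with profile $m$ in which every seller has regret at least $\Gamma_T(m)/6$. In this market the types are i.i.d., and the bound holds even if the seller knows the market and sees the type of every past buyer.
\end{theorem}

\begin{proof}
\textbf{Construction.}
Every buyer has value $1$, so the benchmark earns $T$. A buyer has type $j\ge0$ with probability $\mu_j=w_j\gamma_j/2$. These probabilities sum to at most $1$, and the remaining buyers have threshold $1$. Type $j$ is \emph{hesitant} until it has made $m_j$ purchases. Its threshold is $1-w_j$ while it is hesitant and $1$ afterwards. Thus $N_j\le m_j$ against every seller.

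\textbf{Lower bounding the instantaneous regret.}
Suppose the seller posts $1-z$. Let $S$ be the total probability of the hesitant types with $w_j>z$. The expected loss on this round is
\[
1-(1-z)(1-S)\ge\max\{z,S\}\ge(z+S)/2.
\]
Since $\sum_{j:w_j\le z}w_j\le2z$, the loss is at least
\[
\frac12\sum_{j\text{ hesitant}}\Big(\frac{w_j}{2}\Ind(z\ge w_j)+\mu_j\Ind(z<w_j)\Big).
\]
Let $X_j$ be the $j$th summand, totaled over the rounds on which type $j$ is hesitant. The regret is at least $\frac12\sum_j\E[X_j]$.

\textbf{Lower bound on cumulative regret.}
Let $e_j=\Pr[N_j=m_j]$. If $N_j<m_j$, then type $j$ is hesitant on all $T$ rounds, and each round adds at least $\mu_j$ to $X_j$ because $w_j/2\ge\mu_j$. Hence $\E[X_j]\ge(1-e_j)\mu_jT$.

Next, let $A_j$ count the rounds on which type $j$ is hesitant and $z\ge w_j$. The current type is independent of the current price, so $\mu_j\E[A_j]=\E[N_j]\ge e_jm_j$. Using $m_j\ge Tw_j\gamma_j^2$,
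\[
\E[X_j]\ge\frac{w_j}{2}\E[A_j]\ge\frac{e_jm_j}{\gamma_j}\ge e_jTw_j\gamma_j=2e_j\mu_jT.
\]
Since $\max\{1-e_j,2e_j\}\ge2/3$, the regret is at least $\frac13\sum_j\mu_jT=\Gamma_T(m)/6$.
\end{proof}

By \eqref{eq:main}, the rates in \eqref{eq:poly} are optimal up to the term $R_T^*(0)$. We also learn exactly when sublinear regret is possible. If the profile depends on $T$, dominated convergence shows that $\Gamma_T(m)=o(T)$ if and only if $m_j=o(T)$ for every fixed $j$. So the seller can compete with the best fixed price precisely when, for every fixed $w>0$, the profile allows only $o(T)$ purchasers to underestimate by more than $w$.

A seller who does not know the profile might hope to do better than any fixed discount law by adapting to what he observes. The next theorem shows that he gains at most a constant factor.

\begin{theorem}\label{thm:complete}
For every seller $\cB$, there is a discount law $Z_\cB$ such that
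\[
R_T(\cB,m)\ge\tfrac1{16}\Psi_T(Z_\cB,m)\qquad\text{for every profile }m.
\]
Consequently, if $\Pi$ is closed under markdowns and $R_T(\cA,0)\le R_T^*(0)+1$, then
\[
R_T(\RD(\cA,Z_\cB),m)\le17\,R_T(\cB,m)+2\qquad\text{for every profile }m.
\]
\end{theorem}

\begin{proof}
\textbf{Construction of the discount law.}
Draw thresholds i.i.d., equal to $1-w_j$ with probability $w_j/8$ for each $j\ge0$, and equal to $1$ with the remaining probability $3/4$. The seller never observes values, so the thresholds determine the law of his prices. Let $Z_\cB$ be distributed as $1-p_t$ on a uniformly random round $t$, and let $G$ be its tail function. The price $1-z$ has expected revenue at most
\[
(1-z)(3/4+z/4)\le3/4-z/2.
\]
So $\cB$ earns at most $3T/4-(T/2)\,\E[Z_\cB]$, whatever the values are.

\textbf{Construction of the values.}
Fix $m$, and let
\[
\mu_j=\min\Big\{\frac{w_j}{8},\ \frac{m_j}{2T\,G(w_j)}\Big\}.
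\]
Independently mark each buyer who has threshold $1-w_j$ with the label $j$, with probability $8\mu_j/w_j$. A buyer marked $j$ has value $1$ if fewer than $m_j$ earlier buyers marked $j$ have purchased. Every other buyer's value equals her threshold. Then $N_j\le m_j$ against every seller, so this market has profile $m$.

\textbf{Putting it together.}
Against $\cB$, the expected number of purchases by buyers marked $j$ is
\[
\mu_j\sum_t\Pr[p_t\le1-w_j]=\mu_jT\,G(w_j)\le m_j/2.
\]
By Markov's inequality, the probability that $m_j$ of them precede any given round is at most $1/2$. The current mark is independent of the past. So on each round, a buyer marked $j$ with value $1$ arrives with probability at least $\mu_j/2$. The price $1$ therefore earns at least $3T/4+\sum_j\mu_jT/2$ in the benchmark, and
\[
R_T(\cB,m)\ge\frac T2\,\E[Z_\cB]+\sum_j\min\Big\{\frac{Tw_j}{16},\frac{m_j}{4G(w_j)}\Big\}\ge\frac1{16}\Psi_T(Z_\cB,m).
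\]
The second statement follows from Corollary~\ref{cor:profile}(b) and $R_T^*(0)\le R_T(\cB,m)$.
\end{proof}

This determines the cost of not knowing how fast buyers learn. Let $m^D_j=\lceil D/w_j^2\rceil$ for $D\ge1$.

\begin{corollary}\label{cor:adapt}
Consider fixed prices and sale feedback. A single seller has regret $O(T^{2/3}(\sqrt D+\ln T))$ on $m^D$ for all $D\ge1$. Conversely, every seller $\cB$ satisfies
\[
R_T(\cB,m^D)\ge\frac{T}{256}\min\Big\{1,\sqrt{D/R_T(\cB,m^1)}\Big\}.
\]
In particular, regret $O(T^{2/3})$ on $m^1$ forces regret $\Omega(\min\{T,T^{2/3}\sqrt D\})$ on $m^D$.
\end{corollary}

\begin{proof}
Let $\varepsilon=T^{-1/3}$ and $G(w)=\min\{1,\varepsilon/w\}$ for $w\in(0,1]$. Then $\E[Z]=\varepsilon\ln(e/\varepsilon)$ and
\[
\Psi_T(Z,m^D)\le T\varepsilon\ln(e/\varepsilon)+2T\varepsilon+\sum_j\min\Big\{Tw_j,\frac{2D}{\varepsilon w_j}\Big\}.
\]
The last sum is $O(\sqrt{DT/\varepsilon})$. Corollary~\ref{cor:profile}(b) and Lemma~\ref{lem:informed} give the upper bound.

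For the converse, let $R=R_T(\cB,m^1)$. Theorem~\ref{thm:complete} gives $T\,\E[Z_\cB]\le16R$, so the tail of $Z_\cB$ satisfies $G(w)\le16R/(Tw)$. Let $x=\min\{1,\sqrt{D/R}\}$, and choose $j$ with $x/2<w_j\le x$. The $j$th term of $\Psi_T(Z_\cB,m^D)$ is at least $\min\{Tx/2,\ DT/(16Rx)\}\ge Tx/16$. Apply Theorem~\ref{thm:complete} once more.
\end{proof}

Finally, the first two rates in Table~\ref{tab:rates} are tight for those populations themselves, and not only for the class of markets that share their profiles. The proof is in Appendix~\ref{app:concrete}.

\begin{theorem}\label{thm:concrete}
The following hold for fixed prices and i.i.d.\ types, even if the seller reads all reviews.
\begin{enumerate}
\item For $d\ge2$, some population of kind \emph{(P)} forces regret $\Omega\big(\min\{T,\ T^{2/3}(d\ln(T/\eta)/\rho)^{1/3}\}\big)$.
\item For $1\le H\le\rho T$ and any $\kappa\ge0$, some population of kind \emph{(B)} forces regret $\Omega\big(T^{2/3}(H/\rho)^{1/3}\big)$.
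\end{enumerate}
\end{theorem}

\section{Conclusion}

When buyers learn from purchases, the seller's minimax regret is the regret he would have with informed buyers plus an explicit function of how often purchasers underestimate their values, up to universal constants. Discounting by rank attains this bound with any base algorithm, and other sellers can improve on it by at most a constant factor.

\paragraph{Future directions.}
Our buyers decide on arrival. Patient buyers could wait for a deep discount, and it is open whether rank discounting can be combined with the slowly moving prices of \citet{KLM} at no cost in the rate. Our proof also uses the total order on prices, so menus of several products need a further idea. Lastly, Theorem~\ref{thm:upper} still applies when the decision to write a review depends on the rating, but we have not computed profiles for such populations.

\appendix

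\section{Additional details about the four populations (Proposition~\ref{prop:models})}\label{app:profiles}

Let $r_t$ indicate that buyer $t$ leaves a review. For any nonnegative $Y_t$ that is fixed before she decides whether to do so, $\E[b_tY_t]\le\E[r_tY_t]/\rho$. It therefore suffices to bound the underestimates of reviewers and divide by $\rho$.

\paragraph{Population (P).}
Let $L=\ln(T/\eta)$. Fix a type with value $v$, draw its ratings in advance, and let $\bar y_n$ be the mean of the first $n$. The $(n+1)$st reviewer of this type has seen exactly $n$ reviews. For $n\ge1$, her underestimate is at most $(v-\bar y_n)_++\sqrt{L/(2n)}$. It can exceed $w$ only if $n<2L/w^2$ or $v-\bar y_n>w/2$. By Hoeffding's inequality, the second event has probability at most $e^{-nw^2/2}$. So the expected number of reviewers of this type with $g_t>w$ is at most
\[
1+\frac{2L}{w^2}+\sum_{n\ge1}e^{-nw^2/2}\le\frac{2L+3}{w^2}.
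\]
Sum over the $d$ types.

\paragraph{Population (R).}
Given that a review is left, $y_t$ has conditional mean $v_t$. Since $g_t\le|\hat y_t-v_t|$,
\[
\E\Big[\sum_tr_tg_t^2\Big]\le\E\Big[\sum_tr_t(\hat y_t-v_t)^2\Big]=\E\Big[\sum_tr_t\big((\hat y_t-y_t)^2-(v_t-y_t)^2\big)\Big]\le\Lambda .
\]

\paragraph{Population (C).}
Let the width on round $t$ be $\sup_{f',f''\in\cF_t}(f'(x_t)-f''(x_t))$. Proposition 3 of \citep{RVR13} states that, along any sequence of observations, the width exceeds $w$ at most $(4\beta/w^2+1)\dim_E(\cF,w)$ times. Here $\dim_E(\cF,w)$ is the eluder dimension at scale $w$, which is nonincreasing in $w$. We apply this to the sequence of reviews.

When $f\in\cF_t$, the underestimate is at most the width. The event that $f\notin\cF_t$ for some $t$ adds at most $1$ to the expected count. So for $w\ge1/T$, the expected number of reviewers with $g_t>w$ is at most $((4\beta+1)d_E+1)/w^2$. For $w<1/T$, there are at most $T\le1/w^2$ of them.

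\paragraph{Population (B).}
The seller's private randomness is independent of $\theta$ given $\cH_t$, because the likelihood of the history factors into the seller's part and the buyers' part. The pair $(x_t,\xi_t)$ is drawn afresh, and $\tau_t$ is a function of $(\cH_t,x_t,\xi_t)$. Hence
\begin{equation}\label{eq:indep}
(x_t,\xi_t,p_t,b_t,r_t)\text{ is independent of }\theta\text{ given }\cH_t .
\end{equation}
We have $g_t\le|f_\theta(x_t)-\hat f_t|+\kappa\sigma_t$. By \eqref{eq:indep} and the triangle inequality in $L^2$,
\[
\E[b_tg_t^2]\le(1+\kappa)^2\,\E[b_t\sigma_t^2]\le(1+\kappa)^2\,\E[r_t\sigma_t^2]/\rho .
\]

Now condition on $\cH_t$, $x_t$, $p_t$ and the event $r_t=1$. By \eqref{eq:indep}, this does not change the posterior of $\theta$, and $\xi_t$ remains independent of $\theta$. Given $\theta$, the rating therefore has mean $f_\theta(x_t)+\bar\xi$, where $\bar\xi$ is the conditional mean of the taste and does not depend on $\theta$. Averaged over $\theta$, it has mean $\hat f_t+\bar\xi$.

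By Pinsker's inequality, the relative entropy between two laws on $[0,1]$ is at least twice the squared difference of their means. So the conditional mutual information between $\theta$ and $y_t$ is at least $2\sigma_t^2$. The other data that round $t$ adds to the history are independent of $\theta$, by \eqref{eq:indep}. The chain rule gives
\[
2\,\E\Big[\sum_tr_t\sigma_t^2\Big]\le I(\theta;\cH_{T+1})\le H,
\]
and hence $\E[\sum_tb_tg_t^2]\le(1+\kappa)^2H/(2\rho)$. For a continuous prior, the same proof works with any upper bound on $I(\theta;\cH_{T+1})$ in place of $H$. \qed

\section{Additional proofs about regret lower bounds (Theorem~\ref{thm:concrete})}\label{app:concrete}

In both constructions, each purchaser leaves a review with probability exactly $\rho$.

\paragraph{Population (P).}
We adapt the instance of \citep{GHKV}. Let $L=\ln(T/(2\eta))$, which is at least $\frac12\ln(T/\eta)$ because $T\ge4$. Set
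\[
w=\min\Big\{1,\Big(\frac{(d-1)L}{4\rho T}\Big)^{1/3}\Big\}.
\]
All values and ratings equal $1$. Each of the first $d-1$ types has probability $w/(d-1)$ and uses the smallest threshold that (P) allows, which is $0$ when it has no reviews. The last type has threshold $1$.

Each of the first $d-1$ types receives at most $\rho wT/(d-1)\le L/(4w^2)$ reviews in expectation. With probability at least $1/2$ it receives at most $L/(2w^2)$, and then its threshold is at most $1-w$ on every round $t\ge T/2$.

Let $S_t\le w$ be the total probability of the types whose threshold on round $t$ is at most $1-w$. Then $\E[S_t]\ge w/2$ for $t\ge T/2$. A price of at most $1-w$ loses at least $w\ge S_t$ relative to the benchmark, and a higher price loses at least $S_t$. The regret is therefore at least $Tw/4$.

\paragraph{Population (B).}
Let $d=\lfloor H\rfloor$ and $w=\frac14(d/(\rho T))^{1/3}\le\frac14$. Put $\mu=w/2$ and $a=\frac12+w$. The state $\theta$ is uniform on $\{-1,1\}^d$, so its entropy is at most $H$. Type $i\in\{1,\dots,d\}$ has probability $\mu/d$ and value $\frac12+\theta_iw$. Type $0$ has the remaining probability and value $a$. Tastes are zero and ratings are Bernoulli. In the benchmark, the price $a$ earns $a(1-\mu/2)$ per round in expectation.

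Let $M_{i,t}=\E[\theta_i\mid\cH_t]$, so that type $i$ has threshold at most $\frac12+wM_{i,t}$. Let $\phi_t$ be the fraction of the types $1,\dots,d$ with $M_{i,t}>\frac12$. There are three cases for the price.
\begin{itemize}
\item A price above $a$ earns nothing.
\item A price in $(a-w/2,\,a]$ earns at most $a(1-\mu+\mu\phi_t)$.
\item A price of at most $a-w/2$ earns at most $a-w/2\le a(1-\mu)$.
\end{itemize}
The regret on round $t$ is thus at least $a\mu(\frac12-\E[\phi_t])$.

To bound $\E[\phi_t]$, draw in advance all types, all decisions to review in case of a purchase, and the ratings of all buyers who would review. Together with the seller's randomness, these determine $\cH_t$. In expectation they include $\rho\mu T/d$ ratings of type $i$. These ratings are independent given $\theta_i$, and nothing else in the data depends on $\theta_i$. Each carries information at most $\mathrm{KL}(\mathrm{Ber}(\frac12+w)\,\|\,\mathrm{Ber}(\frac12))\le4w^2$. Hence
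\[
I(\theta_i;\cH_t)\le4w^2\rho\mu T/d=1/32.
\]
Pinsker's inequality gives $\E[M_{i,t}^2]\le2I(\theta_i;\cH_t)\le1/16$, so $\Pr[M_{i,t}>\frac12]\le\frac14$. Therefore $\E[\phi_t]\le\frac14$, and the regret is at least $Ta\mu/4\ge Tw/16=T^{2/3}(d/\rho)^{1/3}/64$. \qed

\section{Regret against informed buyers (Lemma~\ref{lem:informed})}\label{app:informed}

Rounding the benchmark's prices down to multiples of $1/K$ loses at most $T/K$. This leaves $K+1$ prices.

For fixed prices and sale feedback, we use Tsallis-INF. With $K+1$ arms and rewards in $[0,1]$, its expected reward is within $O(\sqrt{KT})$ of that of every fixed arm, even against an adaptive adversary \citep[Theorem 1]{ZS}. Taking $K=\lceil T^{1/3}\rceil$ gives $O(T^{2/3})$. The $\Omega(T^{2/3})$ lower bound, which holds already for i.i.d.\ values, is due to \citet{KL}.

For $N$ policies, we use exponential weights \citep{ACFS} with implicit exploration \citep{KNVM}. We include the analysis to show that it applies to adaptive markets. We may assume $\ln N\le T$. Let $\ell_t(k)=1-(k/K)\Ind(k/K\le v_t)$. Let $Q_t(k)$ be the normalized weight of the policies whose rounded price is $k/K$, and post $k_t/K$ with $k_t\sim Q_t$.

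With sale feedback, $\ell_t(k)$ is observed when $k_t=k$. With censored feedback, it is observed when $k_t\le k$. Let $O_t(k)$ be the probability of the relevant event. With learning rate $\lambda$, use the estimates
\[
\hat\ell_t(k)=\frac{\ell_t(k)\,\Ind(\ell_t(k)\text{ is observed})}{O_t(k)+\lambda},
\]
where ``observed'' refers to that event. For a policy with rounded prices $k_t^*/K$, the standard inequality for exponential weights with nonnegative losses is
\[
\sum_t\sum_kQ_t(k)\hat\ell_t(k)-\sum_t\hat\ell_t(k^*_t)\le\frac{\ln N}{\lambda}+\frac\lambda2\sum_t\sum_kQ_t(k)\hat\ell_t(k)^2 .
\]
Given the past and $(c_t,v_t)$, the mean of $\hat\ell_t(k)$ lies between $\ell_t(k)-\lambda/(O_t(k)+\lambda)$ and $\ell_t(k)$. Its second moment is at most $1/(O_t(k)+\lambda)$. So the regret is at most
\[
\frac TK+\frac{\ln N}{\lambda}+\frac{3\lambda}{2}\sum_t\E\Big[\sum_k\frac{Q_t(k)}{O_t(k)+\lambda}\Big].
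\]
With sale feedback, the inner sum is at most $K+1$. We take $K=\lceil(T/\ln N)^{1/3}\rceil$ and $\lambda=\sqrt{\ln N/((K+1)T)}$. With censored feedback, the inner sum is at most $\int_0^1du/(u+\lambda)=\ln(1+1/\lambda)$. We take $K=T$ and $\lambda=\sqrt{\ln N/(T\ln T)}$. The bound for fixed prices with censored feedback is the case $N=T+1$. \qed

\end{document}
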